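\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tP}{\widetilde{\mathrm{P}}}
\newcommand{\tE}{\widetilde{\mathrm{E}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Dissipation for semi-discrete parabolic SPDEs]
{Dissipation for semi-discrete parabolic SPDEs:\\ exact rates and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the lattice stochastic heat equation
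\[
du_t(x)=(\sL u_t)(x)\,dt+\sigma(u_t(x))\,dB_t(x)
\]
from a nonnegative summable profile. Georgiou, Joseph, Khoshnevisan and Shiu
proved that $\sup_xu_t(x)\to0$ when the walk generated by $\sL$ is polynomially
transient and the noise is below the $L^2$ threshold. We remove both hypotheses.
Under mild conditions we identify the almost sure exponential rate of decay, and
show that it is positive exactly when $|\sigma'(0)|$ exceeds a number $\beta_c$
that depends only on the walk. For smooth $\sigma$ and the simple walk in
$d\ge3$, the total mass survives at $\beta_c$. For barely transient walks the
transition is of another kind: $\beta_c$ equals the $L^2$ threshold, the mass
vanishes at $\beta_c$, and in the $\gamma$-stable case the rate is of exact
order $(|\sigma'(0)|-\beta_c)^{\gamma/(d-\gamma)}$.
\end{abstract}

\keywords{Stochastic heat equation, interacting diffusions, parabolic Anderson
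model, dissipation, directed polymers, critical exponent}
\subjclass[2020]{60H15, 60J60, 60K35, 60K37}
\maketitle

\section{Introduction}

\subsection*{Model and motivation}
This paper is about the large-time decay of the solution to
\begin{equation}\label{SHE}
du_t(x)=(\sL u_t)(x)\,dt+\sigma(u_t(x))\,dB_t(x)\qquad(t>0,\ x\in\Z^d).\tag{SHE}
\end{equation}
The $B(x)$ are independent standard Brownian motions, and $\sL$ generates a
rate-one random walk $X$ on $\Z^d$ whose jumps are distributed as $Z$. Our
standing assumptions are that $\P\{Z\ne0\}>0$, that $\sigma$ is Lipschitz with
$\sigma(0)=0$, and that $u_0\in\ell^1(\Z^d)$ is nonrandom, nonnegative and not
identically zero. There is then a unique solution with locally bounded second
moments, and it is nonnegative \cite[Theorem 2.1]{GJKS}. We write $\|\cdot\|_p$
for the norm of $\ell^p$. The \emph{total mass} $M_t:=\|u_t\|_1$ is a positive
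martingale, and so has a limit $M_\infty$.

With $X'$ an independent copy of $X$, set
\[
\bar P(t):=\P\{X_t=X'_t\},\qquad
\Upsilon(\lambda):=\int_0^\infty e^{-\lambda t}\bar P(t)\,dt,\qquad
\beta_2:=\Upsilon(0)^{-1/2}\in[0,\infty).
\]
Our starting point is the dissipation theorem of Georgiou, Joseph, Khoshnevisan
and Shiu \cite[Theorem 2.7]{GJKS}. It says that $\|u_t\|_\infty$ and $\|u_t\|_2$
tend to zero a.s., provided that
\begin{equation}\label{old}
\operatorname{Lip}_\sigma<\beta_2\qquad\text{and}\qquad
\bar P(t)=O(t^{-\alpha})\ \text{ for some }\alpha>1 .
\end{equation}
Chen, Cranston, Khoshnevisan and Kim \cite{CCKK} went on to study $M_t$ for
centered finite-range walks, when $\inf_z|\sigma(z)/z|>0$. They bounded it by
$\exp(-ct^{1/3})$ for $d=1$ and by $\exp(-c\sqrt{\log t})$ for $d=2$, up to
random factors. For $d\ge3$ they found a critical noise level that separates
$\P\{M_\infty>0\}>0$ from $M_\infty=0$. They left open both the true rates and
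the behavior at the critical level.

More is known in the linear case $\sigma(z)=\beta z$, the \emph{parabolic
Anderson model} \cite{CM,GdH}, which we abbreviate to PAM$(\beta)$. Let
$W_t=W_t(\beta)$ be its total mass when it starts from $\delta_0$, and define
\begin{equation}\label{fdef}
f(\beta):=-\lim_{t\to\infty}t^{-1}\E\log W_t(\beta),\qquad
\beta_c:=\sup\{\beta\ge0:\ \P\{W_\infty(\beta)>0\}>0\}.
\end{equation}
The discrete-time analogue of $W_t$ is the partition function of a directed
polymer. For that model and the simple walk, $f(\beta)>0$ for all $\beta>0$ when
$d\le2$ \cite{CV,Lac10}, and the order of $f$ in $d=2$ was found recently
\cite{BCT,BN}. Junk and Lacoin \cite{JL1,JL3} proved, for walks with a moment of
positive order, that $f(\beta)>0$ exactly when $\beta>\beta_c$, and that the
mass survives at $\beta_c$ \emph{if} $\beta_c>\beta_2$. Hong, Xiong and Xu
\cite{HXX} have carried that method to continuous space. For the simple walk in
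$d\ge3$ one has $\beta_c>\beta_2$, and $f$ vanishes at $\beta_c$ faster than any
power \cite{Lac25}.

The case $\beta_c=\beta_2>0$ is outside this theory. Junk and Lacoin ask whether
the mass survives at $\beta_c$ in that case \cite[Section 2.1]{JL3}. In their
examples of it, the meeting time of two walks has tail exponent zero, and they
expect that $\beta_c>\beta_2$ whenever that exponent is positive. For the present
model, Greven and den Hollander \cite{GdH} had conjectured $\beta_c>\beta_2$ for
transient walks, and also extinction at $\beta_c$.

We first show that neither condition in \eqref{old} is needed. Since the
solution always becomes uniformly small, the equation can then be linearized at
zero. This gives the exact exponential rate of dissipation for nonlinear
$\sigma$, and it answers the question of \cite{CCKK} on the critical level for
the simple walk.

Our principal contribution concerns barely transient walks, and it appears to be
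new also for linear $\sigma$. For these walks the constant $\beta_2$ in
\eqref{old} is the true critical point, the mass dies at that point, and in the
stable case $f$ has a finite critical exponent, which we compute. The class
includes walks that satisfy the second condition in \eqref{old}. Thus the
conjectured inequality $\beta_c>\beta_2$ fails in continuous time even under
polynomial transience.

\section{Results}

The first result uses only the standing assumptions.

\begin{theorem}[Dissipation]\label{T1}
Almost surely, $\lim_{t\to\infty}\|u_t\|_p=0$ for every $p\in(1,\infty]$, and
$\int_0^\infty\|u_t\|_\infty^3\,dt<\infty$.
\end{theorem}

To describe the rate, let $\beta_-$ and $\beta_+$ be the lower and upper limits
of $|\sigma(z)|/z$ as $z\downarrow0$. We write $|\cdot|$ for the maximum norm on
$\R^d$, and sometimes assume that
\begin{equation}\label{M}
\E|Z|^\eta<\infty\quad\text{for some }\eta\in(0,1].\tag{M}
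\end{equation}

\begin{theorem}[The rate of dissipation]\label{T2}\leavevmode
\begin{enumerate}
\item[(i)] If $\beta_+<\beta_c$, then $M_\infty>0$ a.s. If $\beta_->\beta_c$,
then $M_\infty=0$ a.s.
\item[(ii)] Assume \eqref{M}, and that $u_0$ has finite support. Then a.s.,
\begin{equation}\label{sandwich}
-f(\beta_+)\le\liminf_{t\to\infty}\frac{\log M_t}{t}
\le\limsup_{t\to\infty}\frac{\log M_t}{t}\le-f(\beta_-).
\end{equation}
If in addition $\beta_-=\beta_+=\beta$, then a.s.,
\[
\lim_{t\to\infty}t^{-1}\log\|u_t\|_p=-f(\beta)\qquad\text{for every }p\in[1,\infty].
\]
\item[(iii)] We have $\beta_c\ge\beta_2$, and $\beta_c=0$ if $\beta_2=0$. Under
\eqref{M}, $\beta_c$ is finite, and $f(\beta)>0$ if and only if $\beta>\beta_c$.
\end{enumerate}
\end{theorem}

In the setting of \cite{CCKK} with $d\le2$ we have $\beta_->0=\beta_c$, so the
mass decays exponentially. Part (iii) is the continuous-time form of results in
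\cite{JL1,JL3}, and its first sentence is essentially in \cite{GdH}. We prove it
because the other statements depend on it.

At the critical point the outcome depends on the walk. We call $X$ \emph{barely
transient} if
\begin{equation}\label{BT}
t\bar P(t)\le\frac1{25}\int_t^\infty\bar P(s)\,ds<\infty
\qquad\text{for all }t>0.\tag{BT}
\end{equation}

\begin{theorem}[The critical point]\label{T3}
Suppose that $|\sigma(z)|=\beta_cz+O(z^2)$ as $z\downarrow0$.
\begin{enumerate}
\item[(i)] If \eqref{M} holds and $\beta_c>\beta_2$, then $M_\infty>0$ a.s. This
applies to the simple walk in every dimension $d\ge3$, and to every symmetric
irreducible walk of finite variance on $\Z^3$.
\item[(ii)] If \eqref{BT} holds, then $\beta_c=\beta_2$ and $M_\infty=0$ a.s.
\end{enumerate}
\end{theorem}

Some regularity of $\sigma$ is necessary in (i); see Remark \ref{rough}. In our
last theorem, $\asymp$ means that the ratio of the two sides is bounded away from
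zero and infinity.

\begin{theorem}[The critical exponent]\label{T4}
Suppose that $X$ is symmetric, that \eqref{BT} holds, and that
$1-\E\cos(\xi\cdot Z)\asymp|\xi|^\gamma$ on $[-\pi,\pi]^d$ for some
$\gamma\in(0,2]$. Then
\[
f(\beta)\asymp(\beta-\beta_2)^{\gamma/(d-\gamma)}\qquad\text{as }\beta\downarrow\beta_2=\beta_c .
\]
\end{theorem}

\begin{example}
Let $d=1$ and $25/26\le\gamma<1$. By P\'olya's criterion, the function
$1-|\xi/\pi|^\gamma$ on $[-\pi,\pi]$ has nonnegative Fourier coefficients, so it
is the characteristic function of a symmetric integer-valued $Z$. For this walk
$\bar P(t)=\int_0^1\exp(-2ty^\gamma)\,dy$. Hence $t^{1/\gamma}\bar P(t)$
increases to a finite limit, and
$t\bar P(t)\le(\gamma^{-1}-1)\int_t^\infty\bar P(s)\,ds$. Thus \eqref{BT} holds,
as does the second condition in \eqref{old}, and
\[
\beta_c=\sqrt{2(1-\gamma)} .
\]
Let $u_0$ have finite support, let $\sigma$ be $C^2$ near zero, and put
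$\beta=|\sigma'(0)|$. If $\beta<\beta_c$, then $M_t$ has a positive limit. If
$\beta=\beta_c$, then $M_t\to0$, but not exponentially. If $\beta>\beta_c$, then
$M_t\to0$ exponentially, and near $\beta_c$ the rate is comparable to
$(\beta-\beta_c)^{\gamma/(1-\gamma)}$.
\end{example}

\begin{remark}
The exponent in Theorem \ref{T4} is the long-range counterpart of the value
$2/(d-2)$ that renormalization-group calculations predict slightly above two
dimensions \cite{Las}. Equality of two related critical points is known for the
random walk pinning model with stable walks and weak disorder \cite{BL}. We have
not optimized the constant in \eqref{BT}. We do not settle the critical case for
transient walks that satisfy neither hypothesis of Theorem \ref{T3}.
\end{remark}

\noindent\textit{Organization of the paper.}
Section \ref{S:pre} gathers basic tools, and Section \ref{S:T1} proves Theorem
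\ref{T1}. Section \ref{S:lin} reduces \eqref{SHE} to the linear equation. Section
\ref{S:sharp} gives criteria for $f>0$, which lead to Theorem \ref{T2} in Section
\ref{S:T2}. Section \ref{S:T3} proves an inequality for three walks and deduces
Theorem \ref{T3}. The same inequality gives Theorem \ref{T4} in Section
\ref{S:T4}. Two estimates for a pair of walks are left to the Appendix.

\section{Preliminaries}\label{S:pre}

We write $p_t(x):=\P\{X_t=x\}$, $P_t:=e^{t\sL}$, and
$\psi(\xi):=1-\E\cos(\xi\cdot Z)$. Integrals $d\xi$ are over the torus
$[-\pi,\pi]^d$ with normalized measure. By Plancherel's theorem,
$\bar P(t)=\int e^{-2t\psi}\,d\xi$ and
$\Upsilon(\lambda)=\int(\lambda+2\psi)^{-1}d\xi$. The filtration of the noise is
$(\mathcal F_t)$. The constants $c,C$ may change from line to line.

\subsection{The mild solution and its mass}
Call a nonnegative adapted field $U$, continuous in $t$, \emph{admissible} if
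$U_0$ satisfies our assumptions on $u_0$, if $\sup_{t\le T,\,x}\E U_t(x)^2<\infty$
for all $T$, and if
\begin{equation}\label{adm}
dU_t(x)=(\sL U_t)(x)\,dt+a_t(x)U_t(x)\,dB_t(x)
\end{equation}
for a predictable $a$ that is bounded by a constant $K$. The solution $u$ is
admissible with $a=\sigma(u)/u$; the value of $a$ where $u=0$ is immaterial. For
a stopping time $\tau$ and $b\ge0$, let $u^{\tau,b}$ agree with $u$ up to $\tau$
and solve PAM$(b)$ afterward. By the next lemma, this field is admissible too.

\begin{lemma}\label{basic}
Let $U$ be admissible, and put $M^U_t:=\|U_t\|_1$.
\begin{enumerate}
\item[(a)] $\E U_t=P_tU_0$ and
$\|\sup_{s\le t}U_s(x)\|_{L^2(\P)}\le2e^{t+K^2t/2}P_tU_0(x)$. This holds also
when $U_0$ is merely bounded.
\item[(b)] $M^U$ is a continuous $L^2$ martingale with
$d\langle M^U\rangle_t=\|a_tU_t\|_2^2\,dt$. Moreover,
$M^U_t=M^U_0\exp(N_t-\langle N\rangle_t/2)$ for a martingale $N$ with
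$d\langle N\rangle_t=(\|a_tU_t\|_2/M^U_t)^2dt\le K^2dt$.
\item[(c)] With $\mathcal E(g):=\sum_z\P\{Z=z\}\|g(\cdot+z)-g\|_2^2$,
\begin{equation}\label{energy}
d\|U_t\|_2^2=\bigl(\|a_tU_t\|_2^2-\mathcal E(U_t)\bigr)dt
+2\sum_xa_t(x)U_t(x)^2\,dB_t(x).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The mild form of \eqref{adm} gives $\E U_t=P_tU_0$ and
\[
\E U_t(x)^2\le(P_tU_0(x))^2+K^2\int_0^t\sum_yp_{t-s}(y-x)^2\,\E U_s(y)^2\,ds .
\]
As in \cite[Lemma 7.3]{GJKS}, we iterate this, using
$\sum_y[p_{t-s}(y-x)P_sU_0(y)]^2\le(P_tU_0(x))^2$, and get
$\E U_t(x)^2\le e^{K^2t}(P_tU_0(x))^2$. Since $(\sL+1)U\ge0$, the process
$e^tU_t(x)$ is a submartingale, and Doob's inequality gives (a).

The bound in (a) is summable in $x$. So $U$ is continuous in $\ell^1$, and we may
sum over $x$ both \eqref{adm} and It\^o's formula for $U_t(x)^2$. This gives (b)
and (c), because $\sum_x\sL g(x)=0$ and $2\langle g,\sL g\rangle=-\mathcal E(g)$.
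\end{proof}

\subsection{The linear equation}
Let $v$ solve PAM$(\beta)$. It starts from $\delta_0$ unless we say otherwise. If
it starts from $\mu$, or from $\delta_x$, we denote its mass by $W^\mu_t$, or by
$W^x_t$. Let $Y,Y',\dots$ be independent walks with generator $\sL^*$. We use
$\bE$ for their expectation, with the starting points as subscripts. Put
\[
H_t(Y):=\int_0^tdB_s(Y_s),\qquad L_t=L_t(Y,Y'):=\int_0^t\1\{Y_s=Y'_s\}\,ds .
\]
The Feynman--Kac formula \cite{CM,GdH} reads
\begin{equation}\label{FK}
v_t(y)=\sum_xv_0(x)\,\bE_x\bigl[e^{\beta H_t(Y)-\beta^2t/2};\,Y_t=y\bigr].
\end{equation}
By Jensen's inequality, $W_t$ has moments of all real orders, and $\E\log W_t$ is
superadditive and lies in $[-\beta^2t/2,0]$. So the limit in \eqref{fdef} exists.
The function $\beta^2/2-f(\beta)$ is a finite limit of convex functions of
$\beta\in\R$, and therefore $f$ is continuous.

Under $\tP_x$, run $Y$ from $x$, and let the noise be an independent Brownian
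field plus the drift $\beta\1\{Y_t=y\}\,dt$ at site $y$. By \eqref{FK} and the
Cameron--Martin theorem,
\begin{equation}\label{spine}
\E[W^x_t;\mathcal A]=\tP_x(\mathcal A)\qquad(\mathcal A\in\mathcal F_t).
\end{equation}
This is the size-biasing construction of \cite{Bir,GdH}. Cut time into intervals
of equal length, and view the increments of $Y$ and of the noise on each interval
from the position of $Y$ at its start. Under $\tP_x$ these pieces are i.i.d., and
their law does not depend on $x$.

We have $\E W_t^2=\bE_{0,0}\exp(\beta^2L_t)$, and
\begin{equation}\label{expand}
e^{\beta^2L_t}=\sum_{k\ge0}\beta^{2k}\int_{0<t_1<\dots<t_k<t}
\prod_{i=1}^k\1\{Y_{t_i}=Y'_{t_i}\}\,dt_1\cdots dt_k .
\end{equation}
Consequently,
\begin{equation}\label{laplace}
\int_0^\infty\lambda e^{-\lambda t}\,\E W_t^2\,dt
=\sum_{k\ge0}\bigl(\beta^2\Upsilon(\lambda)\bigr)^k\qquad(\lambda>0).
\end{equation}
Since $\E W_t^2$ is nondecreasing, $W$ is bounded in $L^2$ if $\beta<\beta_2$, and
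is unbounded in $L^2$ if $\beta=\beta_2>0$. In particular, $\beta_c\ge\beta_2$.

\begin{lemma}\label{UI}
Suppose that $\P\{W_\infty>0\}>0$. Then $W$ is uniformly integrable. Moreover,
there is $\delta>0$ such that $\P\{\sup_tW^\mu_t\ge2\}\le1/16$ for every
probability vector $\mu$ with $\|\mu\|_\infty\le\delta$.
\end{lemma}

\begin{proof}
Linearity, the Markov property and Fatou's lemma give
$\E[W_\infty\mid\mathcal F_t]\ge W_t\,\E W_\infty$, which proves the first claim.
If $v_0=\mu$, then $\E\|v_s\|_2^2\le e^{\beta^2s}\|\mu\|_\infty$ by
\eqref{energy}. Hence $\operatorname{Var}W^\mu_T\le e^{\beta^2T}\delta$. Since
$W^\mu=\sum_x\mu(x)W^x$, we get for $t\ge T$ that
\[
\E|W^\mu_t-1|\le\E|W_\infty-W_T|+(e^{\beta^2T}\delta)^{1/2}.
\]
Choose $T$ and then $\delta$ to make this at most $1/16$, and apply Doob's
inequality.
\end{proof}

\subsection{A Gaussian convexity inequality}
W.-K. Chen \cite[Theorem 1]{Chen} proved the following. If $g$ is a standard
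Gaussian vector in $\R^n$, and $F$ is convex with $\E e^{\theta F(g)}<\infty$ for
all $\theta>0$, then $\theta\mapsto\theta^{-1}\log\E e^{\theta F(g)}$ is convex on
$\R$, its value at $0$ being $\E F(g)$. We use this in the same way as
\cite[Proposition 2.4]{CNZ}.

\begin{lemma}\label{convex}
For all $t>0$ and $\theta\le1$,
\begin{equation}\label{chen}
\log\E W_t^\theta\le\theta(1-\theta)\,\E\log W_t .
\end{equation}
If $\P\{W_\infty>0\}>0$, then $f(\beta)=0$. If $\lambda>0$ and
$\beta^2\Upsilon(\lambda)<1$, then $f(\beta)\le\lambda/2$.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be the Wiener integrals of an orthonormal basis of
$L^2([0,t]\times\Z^d)$. By \eqref{FK}, the logarithm of
$\E[W_t\mid g_1,\dots,g_n]$ is a convex Lipschitz function of $(g_1,\dots,g_n)$.
These conditional expectations converge a.s.\ to $W_t$, and their moments of each
real order are bounded in $n$. So $\Phi(\theta):=\theta^{-1}\log\E W_t^\theta$ is
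convex, with $\Phi(0)=\E\log W_t$ and $\Phi(1)=0$. This gives \eqref{chen}, and
also $-\E\log W_t\le\frac12\log\E W_t^2$.

The second claim follows from \eqref{chen} with $\theta=1/2$, since
$\E W_t^{1/2}\ge\E W_\infty^{1/2}>0$. For the third, \eqref{laplace} shows that
$\E W_t^2\le e^{\lambda t}/(1-\beta^2\Upsilon(\lambda))$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

A nonnegative continuous martingale converges and has finite total quadratic
variation. Thus $M^*:=\sup_tM_t$ and
$\langle M\rangle_\infty=\int_0^\infty\|\sigma(u_t)\|_2^2\,dt$ are a.s.\ finite.
The stochastic integral in \eqref{energy} has quadratic variation at most
$4(M^*)^2\langle M\rangle_\infty$, so it converges a.s. It follows that
$\|u_t\|_2^2+\int_0^t\mathcal E(u_s)\,ds$ has a finite limit. Therefore
$\int_0^\infty\mathcal E(u_s)\,ds<\infty$, and $\|u_t\|_2$ converges.

Fix $z\ne0$ with $\P\{Z=z\}>0$, and let $g\in\ell^1$ be nonnegative and nonzero.
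Compare $g(x)$ with the average of $g(x+jz)$ over $0\le j<n$. The Cauchy--Schwarz
inequality yields
\[
\|g\|_\infty\le n^{-1}\|g\|_1+n^{1/2}\|g(\cdot+z)-g\|_2 .
\]
The choice $n=\lceil2\|g\|_1/\|g\|_\infty\rceil$ gives the Nash-type inequality
$\|g\|_\infty^3\le C\|g\|_1\mathcal E(g)$. Hence
$\int_0^\infty\|u_t\|_\infty^3\,dt<\infty$. Because
$\|u_t\|_2^2\le M^*\|u_t\|_\infty$, the limit of $\|u_t\|_2$ must be zero.
Finally, $\|u_t\|_\infty\le\|u_t\|_2$ and
$\|u_t\|_p^p\le M^*\|u_t\|_\infty^{p-1}$.\qed

\section{A linearization theorem}\label{S:lin}

We begin with a quantitative form of the convex comparison of Cox, Fleischmann
and Greven \cite{CFG}, for the case that one of the two equations is linear. Fix
$b\ge0$. Let $w$ solve PAM$(b)$ with $\sL^*$ in place of $\sL$, with $w_0\equiv1$,
and with a noise that is independent of $B$.

\begin{lemma}\label{compare}
Let $U$ be admissible, $\lambda>0$ and $0\le n\le t$. Then, for either choice of
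sign,
\begin{equation}\label{comp}
\pm\Bigl(\E e^{-\lambda M^U_t}-\E e^{-\lambda\langle U_n,w_{t-n}\rangle}\Bigr)
\le\frac\lambda2\,\E\int_n^t\sum_x\bigl(a_s(x)^2-b^2\bigr)_\pm U_s(x)\,ds ,
\end{equation}
where $y_\pm:=\max(\pm y,0)$.
\end{lemma}

\begin{proof}
Let $S=\langle U_s,w_r\rangle$ and $h(s,r)=\E e^{-\lambda S}$. Apply It\^o's
formula in each variable with the other process held fixed. This shows that $h$
is absolutely continuous in each variable, with partial derivatives
\begin{align*}
h_1(s,r)&=\E\Bigl[e^{-\lambda S}\Bigl(-\lambda\langle\sL U_s,w_r\rangle
+\tfrac12\lambda^2\|a_sU_sw_r\|_2^2\Bigr)\Bigr],\\
h_2(s,r)&=\E\Bigl[e^{-\lambda S}\Bigl(-\lambda\langle U_s,\sL^*w_r\rangle
+\tfrac12\lambda^2b^2\|U_sw_r\|_2^2\Bigr)\Bigr].
\end{align*}
Lemma \ref{basic}(a) and independence justify the computation. They also show
that $h_1$ and $h_2$ are locally bounded, that $h_1$ is continuous in $r$, and
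that $h_2$ is continuous in $s$. Join $(n,t-n)$ to $(t,0)$ by a staircase, and let
its mesh tend to zero. By dominated convergence,
\[
h(t,0)-h(n,t-n)=\int_n^t(h_1-h_2)(s,t-s)\,ds .
\]
The drift terms cancel. To finish, use
$\lambda U_s(x)w_r(x)e^{-\lambda S}\le1$ and $\E w_r(x)=1$.
\end{proof}

When $a\equiv b$, the lemma says that $\langle U_n,w_{t-n}\rangle$ has the law of
$M^U_t$. In particular, $w_t(x)$ has the law of $W_t(b)$.

\begin{proposition}\label{transfer}
Let $b>0$.
\begin{enumerate}
\item[(a)] If $\P\{W_\infty(b)>0\}>0$ and $|\sigma(z)|\le bz+O(z^2)$ as
$z\downarrow0$, then $M_\infty>0$ a.s.
\item[(b)] If $W_\infty(b)=0$ a.s.\ and $|\sigma(z)|\ge bz-O(z^2)$ as
$z\downarrow0$, then $M_\infty=0$ a.s.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The hypothesis gives $(\sigma(z)^2/z^2-b^2)_+\,z\le C\sigma(z)^2$ for small
$z>0$, and the same bound is trivial for $z$ away from zero. Let $J>1$, let $\tau$
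be the first time that $M_t=JM_0$, and put $U=u^{\tau,b}$. Then
$\P\{\tau<\infty\}\le1/J$ and $\E\langle M\rangle_\tau\le JM_0^2$. Use
\eqref{comp} with $n=0$ and $\lambda=1/M_0$, and then Jensen's inequality:
\[
\E e^{-M^U_t/M_0}\le\E e^{-\langle u_0,w_t\rangle/M_0}+CJM_0
\le\E e^{-W_t(b)}+CJM_0 .
\]
Hence $\P\{M_\infty=0\}\le J^{-1}+\E e^{-W_\infty(b)}+CJM_0$. So there are
$c,m_0>0$ such that $\P\{M_\infty=0\}\le1-c$ for every initial profile with mass
in $(0,m_0]$.

Now let $u_0$ be arbitrary. On $\{M_\infty=0\}$ we have $0<M_n\le m_0$ for all
large $n$, and then $\P(M_\infty=0\mid\mathcal F_n)\le1-c$ by the Markov property.
L\'evy's zero-one law forces $\P\{M_\infty=0\}=0$.

(b) Now $(\sigma(z)^2/z^2-b^2)_-\,z\le C\sigma(z)^2$ on some interval
$(0,\delta]$. Fix $\varepsilon>0$, and let $\tau_n$ be the first time $t\ge n$ at
which $\|u_t\|_\infty\ge\delta$ or
$\langle M\rangle_t-\langle M\rangle_n\ge\varepsilon$. By Theorem \ref{T1} and the
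finiteness of $\langle M\rangle_\infty$, we have $\P\{\tau_n<\infty\}\to0$. For
$U=u^{\tau_n,b}$, \eqref{comp} gives
\[
\E e^{-M^U_t}\ge\E e^{-\langle u_n,w_{t-n}\rangle}-C\varepsilon .
\]
Each $w_{t-n}(x)$ has mean one and tends to zero in probability as $t\to\infty$.
Since $\sum_x\E u_n(x)<\infty$, also $\langle u_n,w_{t-n}\rangle\to0$ in
probability. Thus $\E e^{-M_\infty}\ge1-C\varepsilon-\P\{\tau_n<\infty\}$. Let
$n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{rough}
The term $O(z^2)$ in (a) cannot be replaced by $o(z)$. Suppose that
$0<\beta_c<\infty$, fix $u_0$, and put $b_k=\beta_c+1/k$. Choose $t_k$ with
$\E\exp(-W^{u_0}_{t_k}(b_k))\ge1-1/k$. Then choose $z_k>0$ with
$z_{k+1}\le z_k/2$ and
\[
b_k^2\int_0^{t_k}\sum_x\min\{z_k,P_su_0(x)\}\,ds\le1/k .
\]
Let $\sigma$ be odd, and let $\sigma(z)/z$ equal $b_k$ at $z_k$, be linear between
these points, and be constant beyond $z_1$. Then $\sigma$ is Lipschitz and
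$\sigma'(0)=\inf_z\sigma(z)/z=\beta_c$. Since $\sigma(z)\ge b_kz$ for $z\ge z_k$,
\eqref{comp} gives $\E\exp(-M_{t_k})\ge1-2/k$. As $\exp(-M_t)$ is a bounded
submartingale, $M_\infty=0$ a.s. By this example and Theorem \ref{T3}(i), both
outcomes occur at the critical level of \cite{CCKK}, already for the simple walk.
\end{remark}

\section{Preliminaries for the proof of Theorem \ref{T2}}\label{S:sharp}

The strategy of this section is that of Junk and Lacoin \cite{JL1,JL3}; path
continuity shortens it. The first lemma is a fractional-moment criterion of the
type used in \cite{CV,Lac10,BCT}. Given an integer $\ell\ge1$, let
$I_j:=\ell j+\{0,\dots,\ell-1\}^d$ for $j\in\Z^d$.

\begin{lemma}\label{finite}
Assume \eqref{M}. There are $c_*,k_*>0$, depending only on $d$ and $\eta$, with
the following property. If $t>0$, $\ell\ge1$ and an event $\mathcal A$ satisfy
\begin{equation}\label{crit}
\P(\mathcal A)+\max_{x\in I_0}\E[W^x_t;\mathcal A^c]
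\le c_*\bigl(1+\E|X_t/\ell|^\eta\bigr)^{-k_*},
\end{equation}
then $f(\beta)\ge(\log2)/t$.
\end{lemma}

\begin{proof}
Let $\varepsilon\le1$ be the left side of \eqref{crit}, and put
$\Xi=1+\E|X_t/\ell|^\eta$. Define $\theta\in(\frac12,1)$ by
$\eta\theta/(1-\theta)=d+1$. Start $v$ from a probability vector $\mu$ on $I_0$,
and write $v_t(I)=\sum_{x\in I}v_t(x)$. H\"older's inequality on $\mathcal A$ and
on $\mathcal A^c$ gives
$\E(W^\mu_t)^\theta\le\varepsilon^{1-\theta}+\varepsilon^\theta\le2\varepsilon^{1-\theta}$.

The numbers $q_j=\E v_t(I_j)$ satisfy $\sum_jq_j|j|^\eta\le\Xi$. By H\"older's
inequality, $\sum_{|j|>R}q_j^\theta\le C\Xi^\theta R^{\theta-1}$ for $R\ge1$.
Therefore
\[
\sum_j\E\bigl[v_t(I_j)^\theta\bigr]
\le2(3R)^d\varepsilon^{1-\theta}+C\Xi^\theta R^{\theta-1}.
\]
Take $R$ to be a large multiple of $\Xi^{\theta/(1-\theta)}$. For suitable $c_*$
and $k_*$, the right side is then at most $1/2$, uniformly in $\mu$.

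Now let $v_0=\delta_0$ and $F_n=\sum_jv_{nt}(I_j)^\theta$. Split $v_{nt}$ among the
cubes, and use linearity, translation invariance and the subadditivity of
$y\mapsto y^\theta$. This gives $\E F_{n+1}\le\frac12\E F_n$. Hence
$\E W_{nt}^\theta\le2^{-n}$, and Jensen's inequality completes the proof.
\end{proof}

For $A>1$ and integers $T\ge1$, define
\[
\rho_T(A):=\P\{v_t(x)\ge A\text{ for some }t\le T\text{ and }|x|\le T\},\qquad
\rho(A):=\lim_{T\to\infty}\rho_T(A).
\]
Stop at the first time that this event occurs, and discard all mass except that at
one site where $v\ge A$. The strong Markov property, linearity and positivity then
give
\begin{equation}\label{super}
\rho_{kT}(A^k)\ge\rho_T(A)^k\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{peaks}
If $\beta>\beta_2$ and $W_\infty=0$ a.s., then $\inf_{A>1}A\rho(A)>0$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $c_0:=\Upsilon(\lambda)-\beta^{-2}>0$. Put
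\[
G(x)=\int_0^\infty e^{-\lambda t}\P\{X_t-X'_t=x\}\,dt,\qquad
Q_t=\langle v_t,G*v_t\rangle .
\]
Then $G(0)=\Upsilon(\lambda)$, the Fourier transform of $G$ is
$(\lambda+2\psi)^{-1}$, and $0\le Q_t\le\lambda^{-1}\|v_t\|_\infty W_t$. By It\^o's
formula, the drift of $Q_t$ is
$\lambda Q_t+(\beta^2\Upsilon(\lambda)-1)\|v_t\|_2^2$, and the drift of $W_t^2$ is
$\beta^2\|v_t\|_2^2$. So $Q-c_0W^2$ is a local submartingale, and it starts at
$\beta^{-2}$.

Let $\tau$ be the first time that $W_t=A$. The stopped process is bounded, and it
tends to zero on $\{\tau=\infty\}$. Optional stopping gives
$\P\{\tau<\infty\}=1/A$ and $\E[Q_\tau\mid\tau<\infty]\ge c_0A^2$. Thus, given
$\tau<\infty$, the variable $\|v_\tau\|_\infty/A\in[0,1]$ has mean at least
$2c:=c_0\lambda$. It is therefore at least $c$ with conditional probability at
least $c$. This proves that $\rho(cA)\ge c/A$ whenever $cA>1$.
\end{proof}

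\begin{proposition}\label{sharp}
Assume \eqref{M}. If $\beta>\beta_2$ and $W_\infty=0$ a.s., then $f(\beta)>0$.
\end{proposition}

\begin{proof}
Choose $q\in(0,1)$ with $\rho(A)>q/A$ for all $A>1$. Fix $A$ with
$A^{\eta/(2d)}\ge(3/q)^{k_*+2}$, and then $T$ with $\rho_T(A)\ge q/A$. For a large
integer $k$, set
\[
J=\lceil(2/q)^k\rceil,\qquad t=JkT\le(3/q)^k,\qquad R=A^{k/(2d)}.
\]
Let $\mathcal A_{j,y}$ be the event that the solution started from $\delta_y$ at
time $jkT$ reaches total mass $A^k$ by time $(j+1)kT$. Let $\mathcal A$ be the union
of these events over $0\le j<J$ and $|y|\le R$. By Doob's inequality,
$\P(\mathcal A)\le3^dJA^{-k/2}$.

Under $\tP_0$ the events $\mathcal A_{j,Y_{jkT}}$ are independent. By
\eqref{spine}, optional stopping and \eqref{super}, each has probability
$A^k\P(\mathcal A_{0,0})\ge q^k$. Also,
$\E\sup_{s\le t}|X_s|^\eta\le t\,\E|Z|^\eta$. Hence
\[
\tP_0(\mathcal A^c)\le(1-q^k)^J+CtR^{-\eta}\le\exp(-2^k)+CtA^{-k\eta/(2d)} .
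\]
For $\ell=1$, the left side of \eqref{crit} is thus $O((q/3)^{k(k_*+1)})$, while
the right side is at least $c(q/3)^{kk_*}$. So Lemma \ref{finite} applies when $k$
is large.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S:T2}

\subsection{The threshold}
If $\beta_+<\beta_c$, there is $b>\beta_+$ with $\P\{W_\infty(b)>0\}>0$. If
$\beta_->\beta_c$, then $W_\infty(b)=0$ a.s.\ for $b\in(\beta_c,\beta_-)$. In both
cases Proposition \ref{transfer} gives (i).

We turn to (iii). We have seen that $\beta_c\ge\beta_2$. Suppose that
$\Upsilon(0)=\infty$, and that $\P\{W_\infty>0\}>0$ for some $\beta>0$. Put
$S_T=\int_0^T\bar P(t)\,dt$ and
\[
\zeta_T:=\frac1{S_T}\int_0^T\sum_xv_t(x)p_t(-x)\,dt .
\]
Then $\E\zeta_T=1$. Since $\|p_t\|_\infty\le\bar P(t/2)$, we have
$\zeta_T\le S_T^{-1}\int_0^T\bar P(t/2)W_t\,dt$, where the weights have total mass
at most $2$. So the $\zeta_T$ are uniformly integrable, by Lemma \ref{UI}. But the
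Cauchy--Schwarz inequality gives
$\zeta_T^2\le\beta^{-2}\langle W\rangle_\infty/S_T\to0$ a.s. This contradiction
shows that $\beta_c=0$.

Now assume \eqref{M}. For $\mathcal A=\{B_t(0)\ge\beta t/2\}$ we have
$\tP_0(\mathcal A^c)\le t+\P(\mathcal A)$, because $Y$ stays at $0$ up to time $t$
with probability at least $1-t$. So \eqref{crit} holds with $\ell=1$ if $t$ is
small and then $\beta$ is large. By Lemma \ref{convex}, $\beta_c<\infty$.

Proposition \ref{sharp} gives $f>0$ on $(\beta_c,\infty)$. Part (i) and Lemma
\ref{convex} give $f=0$ on $[0,\beta_c)$. Since $f$ is continuous and $f(0)=0$,
also $f(\beta_c)=0$.

\subsection{The rate}
Fix $\varepsilon>0$ and $\theta\in(0,1)$, and put $b_1=(\beta_--\varepsilon)_+$ and
$b_2=\beta_++\varepsilon$. Choose $\delta>0$ so that $b_1z\le|\sigma(z)|\le b_2z$ on
$[0,\delta]$. Let $\tau_n$ be the first time $t\ge n$ with
$\|u_t\|_\infty\ge\delta$, and put $U=u^{\tau_n,b_2}$. After time $n$, the
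coefficient of $U$ satisfies $b_1\le|a|\le b_2$. The functions $y^\theta$ and
$y^{-\theta}$ are positive mixtures of the functions $1-e^{-\lambda y}$ and
$e^{-\lambda y}$, respectively. So Lemma \ref{compare} bounds both moments of
$M^U_t$ for $t\ge n$.

First take $b=b_1$, and let $v$ solve PAM$(b)$ from $u_0$. For nonrandom $g\ge0$,
\eqref{FK} and concavity give
$\E\langle v_n,g\rangle^\theta\ge e^{-b^2n}\langle P_nu_0,g\rangle^\theta$.
Therefore
\begin{align*}
\E(M^U_t)^\theta&\le\E\langle u_n,w_{t-n}\rangle^\theta
\le\E\langle P_nu_0,w_{t-n}\rangle^\theta
\le e^{b^2n}\,\E\langle v_n,w_{t-n}\rangle^\theta\\
&=e^{b^2n}\,\E(W^{u_0}_t)^\theta
\le e^{b^2n}\sum_xu_0(x)^\theta\;\E W_t(b_1)^\theta .
\end{align*}
Next take $b=b_2$. By Jensen's inequality,
\[
\E(M^U_t)^{-\theta}\le\E\langle u_n,w_{t-n}\rangle^{-\theta}
\le\E M_n^{-\theta}\cdot\E W_{t-n}(b_2)^{-\theta},
\]
and $\E M_n^{-\theta}<\infty$ by Lemma \ref{basic}(b).

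Combine these bounds with \eqref{chen}, Chebyshev's inequality and the
Borel--Cantelli lemma. Almost surely, all limit points of $k^{-1}\log M^U_k$ along
the integers lie in $[-(1+\theta)f(b_2),-(1-\theta)f(b_1)]$. By Theorem \ref{T1},
a.s.\ $\tau_n=\infty$ for some $n$, and then $U=u$. Letting
$\theta,\varepsilon\to0$ proves \eqref{sandwich} along the integers.

By Lemma \ref{basic}(b,c) and the bound $\mathcal E(g)\le4\|g\|_2^2$, both
$\log M_t$ and $\log\|u_t\|_2$ are It\^o processes with bounded coefficients. Each
is therefore a.s.\ the sum of a $C$-Lipschitz function and an $o(t)$ term, with $C$
nonrandom. This extends \eqref{sandwich} to real $t$.

Finally, let $\beta_-=\beta_+=\beta$, and put $J_t=\log(\|u_t\|_2/M_t)\le0$. Since
$\|u_t\|_2^2/M_t\le\|u_t\|_p\le M_t$, it suffices to show that $J_t=o(t)$.

If $f(\beta)>0$, then $\langle N\rangle_t\sim2f(\beta)t$ in Lemma \ref{basic}(b),
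while $d\langle N\rangle_t\le K^2e^{2J_t}dt$. So for large $t$ there is
$s\in[t,(1+\varepsilon)t]$ with $K^2e^{2J_s}\ge f(\beta)$. It follows that
$J_t\ge-C\varepsilon t-o(t)$.

If $f(\beta)=0$, note that the mass of $u_k$ outside $\{|x|\le e^{\varepsilon k}\}$
has mean at most $Cke^{-\varepsilon\eta k}$. By the Borel--Cantelli lemma, it is
eventually less than $e^{-\varepsilon\eta k/2}$, and so less than $M_k/2$. The
Cauchy--Schwarz inequality then gives $J_k\ge-d\varepsilon k-C$. In both cases
$\varepsilon$ is arbitrary, so $J_t=o(t)$.\qed

\section{Proof of Theorem \ref{T3}}\label{S:T3}

By Proposition \ref{transfer}, it is enough to consider the linear equation.

\subsection{Survival}
Assume \eqref{M} and $\beta_c>\beta_2$. Since $f(\beta_c)=0$, Proposition
\ref{sharp} shows that $\P\{W_\infty(\beta_c)>0\}>0$.

For the walks listed in (i), Birkner and Sun proved that there is $\beta>\beta_2$
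with
\[
\sup_t\bE_{0,0}\bigl[e^{\beta^2L_t(Y,Y')}\bigm|Y\bigr]<\infty\quad\text{a.s.};
\]
see \cite[Theorem 1.3]{BS10} for $d\ge4$ and \cite[Theorem 1.2]{BS11} for $d=3$.
The conditional expectation equals $\tE_0[W_t\mid Y]$. As in \cite{Bir}, $W$ is
then tight under $\tP_0$, and so uniformly integrable under $\P$ by \eqref{spine}.
Thus $\beta_c>\beta_2$, and (i) is proved.

\subsection{An inequality for three walks}
From now on we assume \eqref{BT}, and write
$D(\lambda):=\Upsilon(0)-\Upsilon(\lambda)$. The aim is to show that third moments
do not grow exponentially at $\beta_2$. In physical terms, three particles have no
bound state at the two-particle threshold. The splitting into diagonal and
off-diagonal terms below is borrowed from the theory of planar point interactions
\cite{DFT,GQT}. The point here is that \eqref{BT} controls the off-diagonal terms
all the way down to zero energy.

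\begin{lemma}\label{schur}
For all $y>0$,
\[
S(y):=\int\frac{\sqrt{y/\psi(\xi)}}{y+\psi(\xi)}\,d\xi\le\frac9{20}D(y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal R(t)=\int_t^\infty\bar P(s)\,ds$. Then
\[
D(y)=\int_0^\infty ye^{-yt}\mathcal R(t)\,dt\ge(1-e^{-1})\mathcal R(1/y).
\]
By \eqref{BT}, $t^{1/25}\mathcal R(t)$ is nondecreasing. So
$\mathcal R(s/y)\le\max(1,s^{-1/25})\mathcal R(1/y)$ for $s>0$.

The function $k(t)=\sqrt{8/\pi}\int_0^te^{-2(t-s)}s^{-1/2}ds$ satisfies
$k(t)\le3.2\sqrt t$ and
\[
\int_0^\infty e^{-2zt}k(t)\,dt=\frac1{\sqrt z\,(1+z)}\qquad(z>0).
\]
Integrating in $z$ gives $\int_0^\infty k(t)\,dt/t=2\pi$. Taking $z=\psi(\xi)/y$
gives $S(y)=\int_0^\infty k(yt)\bar P(t)\,dt$. By \eqref{BT},
\[
S(y)\le\frac1{25}\int_0^\infty k(s)\mathcal R(s/y)\frac{ds}s
\le\frac{\mathcal R(1/y)}{25}
\Bigl(2\pi+3.2\int_0^1\frac{s^{-1/25}-1}{\sqrt s}\,ds\Bigr).
\]
The last integral equals $4/23$, so the bracket is less than $7$. Finally,
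$\frac7{25}<\frac9{20}(1-e^{-1})$.
\end{proof}

\begin{proposition}\label{three}
Let $\lambda\ge0$ and $b^2=\beta_2^2+\beta_2^4D(\lambda)/10$. Let
$\mathbf Y=(Y^1,Y^2,Y^3)$ consist of three independent walks. Then for all $t\ge0$
and all nonnegative $F,G\in\ell^2(\Z^{3d})$,
\[
\sum_{\mathbf x}F(\mathbf x)\,\bE_{\mathbf x}
\Bigl[\exp\Bigl(b^2\sum_{i<j}L_t(Y^i,Y^j)\Bigr)G(\mathbf Y_t)\Bigr]
\le e^{\lambda t}\|F\|_2\|G\|_2 .
\]
\end{proposition}

\begin{proof}
We may assume that $\lambda>0$. Let $V(\mathbf x)=\sum_{i<j}\1\{x_i=x_j\}$, and let
$\mathscr H$ be the operator with Fourier multiplier
$\lambda+\psi(\xi_1)+\psi(\xi_2)+\psi(\xi_3)$. The Feynman--Kac semigroup in the
statement has a bounded generator on $\ell^2$, whose symmetric part is
$\lambda-\mathscr H+b^2V$. So it suffices to prove that $b^2V\le\mathscr H$.

Let $F\in\ell^2(\Z^{3d})$ be real. For $\{i,j,k\}=\{1,2,3\}$, put
$F_i=F\1\{x_j=x_k\}$. Then $VF=\sum_iF_i$ and
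$\langle F,VF\rangle=\sum_i\|F_i\|_2^2$. The Fourier transform of $F_i$ has the form
$g_i(\xi_i,\zeta)$, where $\zeta=\xi_1+\xi_2+\xi_3$, and
$\|F_i\|_2^2=\iint|g_i|^2\,d\xi\,d\zeta$. For $i\ne j$, the change of variables to
$(\xi_i,\xi_j,\zeta)$ preserves the measure on the torus.

For the diagonal terms, use
$(y+z+z')^{-1}\le\frac12(y+2z)^{-1}+\frac12(y+2z')^{-1}$ and integrate out $\xi_j$.
This gives
\[
\langle F_i,\mathscr H^{-1}F_i\rangle
\le\iint|g_i(\xi,\zeta)|^2\,\Upsilon(\lambda+\psi(\xi))\,d\xi\,d\zeta .
\]
For $i\ne j$, use $2|gg'|\le r|g|^2+r^{-1}|g'|^2$ with
$r=\sqrt{\psi(\xi)/\psi(\xi')}$. This gives
\begin{align*}
|\langle F_i,\mathscr H^{-1}F_j\rangle|
&\le\iiint\frac{|g_i(\xi,\zeta)|\,|g_j(\xi',\zeta)|}{\psi(\xi)+\psi(\xi')}
\,d\xi\,d\xi'\,d\zeta\\
&\le\frac12\iint\bigl(|g_i(\xi,\zeta)|^2+|g_j(\xi,\zeta)|^2\bigr)S(\psi(\xi))
\,d\xi\,d\zeta .
\end{align*}
Sum over all nine pairs $(i,j)$. By Lemma \ref{schur} and the monotonicity of $D$,
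the total coefficient of $|g_i|^2$ is
\[
\Upsilon(\lambda+\psi)+2S(\psi)\le\Upsilon(0)-D(\lambda+\psi)+\tfrac9{10}D(\psi)
\le\Upsilon(0)-\tfrac1{10}D(\lambda)\le b^{-2}.
\]
Thus $\langle VF,\mathscr H^{-1}VF\rangle\le b^{-2}\langle F,VF\rangle$. By the
Cauchy--Schwarz inequality,
\[
\langle F,VF\rangle^2\le\langle F,\mathscr HF\rangle\,
\langle VF,\mathscr H^{-1}VF\rangle
\le b^{-2}\langle F,\mathscr HF\rangle\,\langle F,VF\rangle ,
\]
which is the required bound.
\end{proof}

\subsection{Extinction}
Let $\beta=\beta_2$. Proposition \ref{three}, with $\lambda=0$ and point masses for
$F$ and $G$, shows that $\E v_t(x)^3\le1$ for all $t$ and $x$. Doob's inequality
for the submartingale $e^tv_t(x)$ then gives
$\P\{\sup_{j-1\le t\le j}v_t(x)\ge y\}\le e^3y^{-3}$. By \eqref{super} and a union
bound,
\[
\rho_T(A)^k\le kT(2kT+1)^de^3A^{-3k}.
\]
Take $k$th roots, and let $k\to\infty$ and then $T\to\infty$. We obtain
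\begin{equation}\label{cubic}
\rho(A)\le A^{-3}\qquad(A>1).
\end{equation}

Suppose that $\P\{W_\infty>0\}>0$. We transfer \eqref{cubic} from the peaks to the
total mass; for discrete polymers, the principle that their tails are comparable
under survival is in \cite{JL2}. Let $\delta$ be as in Lemma \ref{UI}. Let $\tau_k$
be the first time that $W_t=2^k$, and put $q_k=\P\{\tau_k<\infty\}$. If
$\|v_{\tau_k}\|_\infty\le\delta2^k$, then by the strong Markov property the mass
later doubles with probability at most $1/16$. So \eqref{cubic} yields
\[
q_{k+1}\le\tfrac1{16}q_k+(\delta2^k)^{-3}.
\]
It follows that $8^kq_k$ is bounded, and hence that $\E\sup_tW_t^2<\infty$. This
contradicts \eqref{laplace} at $\beta=\beta_2$.

Therefore $W_\infty(\beta_2)=0$ a.s. By Theorem \ref{T2}(i), $\beta_c\le\beta_2$,
and so $\beta_c=\beta_2$. This proves (ii).\qed

\section{Proof of Theorem \ref{T4}}\label{S:T4}

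Put $\kappa=d/\gamma-1$. The hypothesis on $\psi$ gives
$\bar P(t)\asymp(1+t)^{-1-\kappa}$, and \eqref{BT} forces $0<\kappa\le1/25$. Hence
$D(\lambda)\asymp\lambda^\kappa$ for $\lambda\le1$. We must show that
$f(\beta)\asymp(\beta-\beta_2)^{1/\kappa}$.

The inequality $\beta^2\Upsilon(\lambda)<1$ is the same as
$D(\lambda)>\beta_2^{-2}-\beta^{-2}$. For $\beta$ near $\beta_2$ it holds with
$\lambda=C(\beta-\beta_2)^{1/\kappa}$. So Lemma \ref{convex} gives the upper bound.

For the lower bound we construct an event for Lemma \ref{finite}. Put
$\varepsilon=(\beta^2-\beta_2^2)^{1/2}$, and write
\[
\beta B=\beta_2B'+\varepsilon B''
\]
with independent Brownian fields $B'$ and $B''$. Formula \eqref{spine} holds for
events of $(B',B'')$, if under $\tP_x$ these fields have drifts $\beta_2$ and
$\varepsilon$ along $Y$. We will use $B'$ to guess where $Y$ is, and test $B''$ for a
drift there. The splitting is suggested by the conditional multiplicative chaos of
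Clark and Tsai \cite{CT}.

Let $r\ge2$. For $j\ge0$ and $s\in[jr,(j+1)r)$, define
\[
h_s(z):=\sum_y\bE\Bigl[\exp\Bigl(\beta_2\int_{jr}^{(j+1)r}dB'_q(Y'_q)
-\tfrac12\beta_2^2r\Bigr);\ Y'_s=z\Bigm|Y'_{jr}=y\Bigr].
\]
Let $m(t):=\E W_t(\beta_2)^2$. By the Markov property and the symmetry of the walk,
$h_s(z)$ is under $\P$ a product of two independent variables with the laws of
$W_{s-jr}(\beta_2)$ and $W_{(j+1)r-s}(\beta_2)$. So Lemma \ref{two} gives
\begin{equation}\label{hsq}
\E h_s(z)^2\le m(r)^2\le Cr^{2\kappa}.
\end{equation}
Put $A_j:=\int_{jr}^{(j+1)r}h_s(Y_s)\,ds$. Under $\tP_x$ the $A_j$ are i.i.d., and
their law does not depend on $x$ or on $\varepsilon$.

\begin{lemma}\label{signal}
There is $c_1\in(0,1)$ such that $\tP_x\{A_0\ge c_1r^{1+2\kappa}\}\ge c_1$ for all
$r\ge2$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{z\in\Z^d:|z|\le2Rr^{1/\gamma}\}$, where $R$ is a large constant. Then
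$|\Lambda|\asymp r^{1+\kappa}$. We may start $Y$ uniformly in $\Lambda$, and we write
$\tE$ for the resulting expectation. With $H'$ built from $B'$, we have
\[
A_0\ge A':=\1\{Y_r\in\Lambda\}\sum_{y\in\Lambda}
\bE_y\bigl[e^{\beta_2H'_r(Y')-\beta_2^2r/2}L_r(Y,Y');\,Y'_r\in\Lambda\bigr],
\]
where $\bE_y$ acts on $Y'$ only. The drift of $B'$ multiplies the exponential by
$\exp(\beta_2^2L_r(Y,Y'))$.

For the first moment, write the factor $L_r$ as an integral over the meeting time.
The Markov property and reversibility give
\[
\tE A'=\frac1{|\Lambda|}\int_0^r\sum_zg_s(z)g_{r-s}(z)\,ds,\qquad
g_s(z):=\bE_{z,z}\bigl[e^{\beta_2^2L_s};\,Y_s,Y'_s\in\Lambda\bigr].
\]
By Lemma \ref{two}, we can fix $R$ so that $g_s(z)\ge m(s)/2$ for $s\le r$ and
$|z|\le Rr^{1/\gamma}$. Therefore $\tE A'\ge cr^{1+2\kappa}$.

For the second moment, write $L^{ij}=L_r(Y^i,Y^j)$, with $Y^1$ in the role of $Y$.
Then
\[
\tE(A')^2=\frac1{|\Lambda|}\sum_{\mathbf x\in\Lambda^3}\bE_{\mathbf x}
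\bigl[L^{12}L^{13}e^{\beta_2^2(L^{12}+L^{13}+L^{23})};\,\mathbf Y_r\in\Lambda^3\bigr].
\]
Let $\delta=\beta_2^4D(1/r)/10\asymp r^{-\kappa}$. Bound $L^{12}L^{13}$ by
$\delta^{-2}\exp(\delta(L^{12}+L^{13}+L^{23}))$, and apply Proposition \ref{three}
with $\lambda=1/r$ and $F=G=\1_{\Lambda^3}$. This gives
$\tE(A')^2\le e\delta^{-2}|\Lambda|^2\le Cr^{2+4\kappa}$. The Paley--Zygmund
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $J$ be a large integer, and set
\[
t=Jr,\qquad\ell=\lceil t^{1/\gamma}\rceil,\qquad
\Gamma=\{z\in\Z^d:|z|\le(J+1)\ell\}.
\]
By \eqref{tail}, condition \eqref{M} holds with $\eta=\gamma/2$, and
$\E|X_t/\ell|^\eta\le C$. So the right side of \eqref{crit} is at least a constant
$c_2>0$ that depends on neither $J$ nor $r$. Define
\[
\Theta:=\sum_{z\in\Gamma}\int_0^th_s(z)\,dB''_s(z),\qquad
\|h\|^2:=\sum_{z\in\Gamma}\int_0^th_s(z)^2\,ds,\qquad
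\Sigma^2:=t\,|\Gamma|\,m(r)^2 .
\]
Here $\Theta$ is a Wiener integral conditionally on $B'$. By \eqref{hsq},
$\E\Theta^2=\E\|h\|^2\le\Sigma^2\le C_Jr^{2+3\kappa}$. So the event
\[
\mathcal A:=\{\|h\|>J\Sigma\}\cup\{\Theta\ge J^2\Sigma\}
\]
has $\P(\mathcal A)\le2J^{-2}$.

Let $x\in I_0$. Under $\tP_x$,
\[
\Theta=\Theta_0+\varepsilon\int_0^th_s(Y_s)\1\{Y_s\in\Gamma\}\,ds ,
\]
where, given $(B',Y)$, the variable $\Theta_0$ is centered Gaussian with variance
$\|h\|^2$. Suppose that
\begin{equation}\label{snr}
\varepsilon c_1r^{1+2\kappa}\ge2J^2\Sigma .
\end{equation}
Then on $\mathcal A^c$ one of three things happens: $Y$ leaves $\Gamma$ by time $t$;
or $A_j<c_1r^{1+2\kappa}$ for all $j<J$; or $\|h\|\le J\Sigma$ and
$\Theta_0\le-J^2\Sigma$. By \eqref{tail}, Lemma \ref{signal} and Chebyshev's
inequality,
\[
\P(\mathcal A)+\tP_x(\mathcal A^c)\le3J^{-2}+CJ^{-\gamma}+(1-c_1)^J .
\]
Fix $J$ so that this is at most $c_2$. Condition \eqref{snr} holds as soon as
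$\varepsilon r^{\kappa/2}$ exceeds a constant, so we may take
$r=C\varepsilon^{-2/\kappa}$. Lemma \ref{finite} now gives
$f(\beta)\ge(\log2)/(Jr)\ge c(\beta-\beta_2)^{1/\kappa}$.
\end{proof}

\appendix
\section{Renewal estimates for two walks}

We keep the hypotheses and notation of Section \ref{S:T4}. Suppose that a random
vector $\chi$ satisfies $1-\E\cos(\xi\cdot\chi)\le Cr\psi(\xi)$ for all $\xi$. The
truncation inequality for characteristic functions, applied to each coordinate,
gives
\begin{equation}\label{trunc}
\P\{|\chi|\ge Rr^{1/\gamma}\}\le C'R^{-\gamma}\qquad(R>0).
\end{equation}
This applies to $\chi=X_r$. By L\'evy's maximal inequality,
\begin{equation}\label{tail}
\P\Bigl\{\sup_{s\le r}|X_s|\ge Rr^{1/\gamma}\Bigr\}\le CR^{-\gamma}\qquad(r,R>0).
\end{equation}

\begin{lemma}\label{two}
We have $m(t)\asymp(1+t)^\kappa$. Moreover, for $0<s\le r$ and $R>0$,
\[
\bE_{0,0}\bigl[e^{\beta_2^2L_s};\,|Y_s|\ge Rr^{1/\gamma}\bigr]\le CR^{-\gamma}m(s).
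\]
\end{lemma}

\begin{proof}
By \eqref{laplace},
$\int_0^\infty\lambda e^{-\lambda s}m(s)\,ds=\Upsilon(0)/D(\lambda)\asymp\lambda^{-\kappa}$
for $\lambda\le1$. Since $m$ is nondecreasing, the choice $\lambda=1/t$ gives
$m(t)\le Ct^\kappa$ for $t\ge1$. Next take $\lambda=J/t$ with $1\le J\le t$, and
split the integral at $t$. This gives
$c(t/J)^\kappa\le m(t)+Ce^{-J}t^\kappa$. For a large fixed $J$ we get
$m(t)\ge c't^\kappa$ for $t\ge J$. Since $m\ge1$, the first claim follows.

For the second claim, weight the law of $(Y,Y')$ by $\exp(\beta_2^2L_s)/m(s)$. By
\eqref{expand}, the weighted law of $Y_s$ is a mixture, over
$0=t_0<t_1<\dots<t_k<s$, of convolutions of the symmetric laws
\[
\frac{p_{t_i-t_{i-1}}(\cdot)^2}{\bar P(t_i-t_{i-1})}\quad(1\le i\le k)
\qquad\text{and}\qquad p_{s-t_k}(\cdot).
\]
Because $\|p_t\|_\infty\le\bar P(t/2)\le C\bar P(t)$, we have
\[
\sum_x\frac{p_t(x)^2}{\bar P(t)}\bigl(1-\cos(\xi\cdot x)\bigr)
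\le C\bigl(1-e^{-t\psi(\xi)}\bigr)\le Ct\psi(\xi).
\]
Also, $1-\prod_iy_i\le\sum_i(1-y_i)$ for $y_i\in[-1,1]$. So the weighted mean of
$1-\cos(\xi\cdot Y_s)$ is at most $Cs\psi(\xi)$, and \eqref{trunc} applies.
\end{proof}

\end{document}
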